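\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Om}{\Omega}
\newcommand{\image}{\operatorname{image}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\projdim}{\operatorname{projdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\CMS}{\operatorname{\underline{CM}}}
\newcommand{\ICMS}{\operatorname{\underline{ICM}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}

\begin{document}

\title[A short proof that $e^T_A$ is a triangle function]{A short proof that $e^T_A$ is a triangle function: with applications to liaison theory}
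\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a Gorenstein local ring of positive dimension. Puthenpurakal showed that the growth of $\ell(\Tor^A_1(M,A/\m^{n+1}))$ defines a triangle function $e^T_A$ on the stable category of maximal Cohen-Macaulay $A$-modules. We give a direct proof, with no superficial elements, no induction on the dimension and no Hilbert coefficient other than the multiplicity. We also derive his three applications to liaison theory from elementary inequalities for Betti numbers. In the third application, which concerns codimension two ideals of bounded multiplicity, this removes the hypothesis that the residue field is uncountable: an infinite residue field suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m,k)$ be a Gorenstein local ring, and assume that $d=\dim A$ is positive. All modules in this paper are finitely generated, $\ell$ stands for length, and MCM stands for maximal Cohen-Macaulay. The stable category $\CMS(A)$ of MCM modules is triangulated, its shift being the co-syzygy functor $\Om^{-1}$; see \cite[4.7]{Bu}. Two MCM modules are isomorphic in $\CMS(A)$ precisely when they are \emph{stably isomorphic}, that is, isomorphic after adding free summands. Write $\ICMS(A)$ for the set of these isomorphism classes.

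Following Puthenpurakal \cite{Pu}, a map $\xi\colon\ICMS(A)\rt\ZZ$ is called a \emph{triangle function} when the conditions below hold for all MCM modules $M,N,L$.
\begin{enumerate}
\item $\xi(M)\geq 0$.
\item $\xi(M)=0$ exactly when $M$ is free.
\item $\xi(M\oplus N)=\xi(M)+\xi(N)$.
\item Each exact triangle $M\rt N\rt L\rt\Om^{-1}M$ gives
\begin{enumerate}
\item $\xi(N)\leq\xi(M)+\xi(L)$,
\item $\xi(L)\leq\xi(N)+\xi(\Om^{-1}M)$,
\item $\xi(\Om^{-1}M)\leq\xi(L)+\xi(\Om^{-1}N)$.
\end{enumerate}
\end{enumerate}
Our aim is a short proof of the main theorem of \cite{Pu}.

\begin{theorem}\label{main}
For a Gorenstein local ring $(A,\m)$ of dimension $d\geq 1$, the formula
\[
e^T_A(M)=\lim_{n\rt\infty}\frac{(d-1)!}{n^{d-1}}\,\ell\left(\Tor^A_1(M,A/\m^{n+1})\right)
\]
defines a triangle function $\ICMS(A)\rt\ZZ$.
\end{theorem}

The substance of the theorem is positivity and sub-additivity. In \cite{Pu}, positivity is quoted from \cite[Theorem 18]{Pu1}. Sub-additivity is deduced by expressing $e^T_A$ through first Hilbert coefficients, proving an inequality for these on short exact sequences, and applying it to the rows of a horseshoe diagram. Here positivity comes from the single inclusion
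\begin{equation}\label{key}
\m^n\Om(M)/\m^{n+1}\Om(M)\hookrightarrow\Tor^A_1(M,A/\m^{n+1}),
\end{equation}
and sub-additivity comes from the half-exactness of $\Tor_1$.

The closest earlier argument is that of Iyengar and Puthenpurakal. The containment behind \eqref{key} occurs in the proof of \cite[Lemma 2.1]{IP}. There it is combined with Nakayama's lemma to show that the Tor module is non-zero, and the order of growth is then found by induction on depth, using superficial elements and an extension of the residue field. Taking lengths in \eqref{key} makes that induction unnecessary. The resulting bound $e^T_A(M)\geq e(\Om(M))$ is known for MCM modules \cite[Lemma 19]{Pu1}. Polynomial growth of these lengths goes back to Kodiyalam \cite{Ko}. More general results on the degree, which also work with homology modules as subquotients, are in \cite{KT} and \cite{CKST}, and we claim no priority for the degree estimate. The sequence of $\Tor_1$ modules is used in dimension one in \cite[Section 3]{Pu3}, to study when sub-additivity is an equality. Our proofs use none of these results.

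\subsection*{Applications to liaison theory}
We also give short proofs of the three applications in \cite{Pu}; the terminology is recalled in \ref{link-def}. For these we replace $e^T_A$ by the Betti numbers $\beta_i(M)=\dim_k\Tor^A_i(M,k)$. That the $\beta_i$ with $i\geq 1$ are triangle functions is noted in \cite[12.3]{Pu4}.

\medskip
\noindent\emph{Application I:} The first result concerns powers of the maximal ideal.

\begin{theorem}\label{app-1}
Let $(A,\m)$ be Gorenstein local and let $M$ be an $A$-module with $\dim M\geq 2$. If the modules $M/\m^nM$, $n\geq 1$, lie in finitely many even liaison classes, then $A$ is regular.
\end{theorem}

\noindent\emph{Application II:} The second concerns powers of a complete intersection ideal.

\begin{theorem}\label{app-2}
Let $(A,\m)$ be Gorenstein local, let $M$ be an MCM module, and let $I$ be generated by an $A$-regular sequence of length $r\geq 2$. If the modules $M/I^nM$, $n\geq 1$, lie in finitely many even liaison classes, then $M$ is free.
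\end{theorem}

\noindent\emph{Application III:} For $m\geq 1$, let $\mathcal{C}_m$ consist of the codimension two ideals $I$ such that $A/I$ is Cohen-Macaulay of multiplicity at most $m$.

\begin{theorem}\label{app-3}
Let $(A,\m,k)$ be Gorenstein local of dimension $d\geq 2$, with $k$ infinite. Suppose that $A$ has, up to isomorphism, only a finite number $t$ of non-free indecomposable MCM modules. Then $\mathcal{C}_m$ meets at most $\binom{t+m\beta_2(k)}{t}$ even liaison classes.
\end{theorem}

The hypotheses hold for simple hypersurface singularities of dimension at least two over an algebraically closed field of characteristic different from $2$, by Kn\"orrer \cite{K}. The arXiv version of \cite{Pu} proves finiteness for these rings, and the journal version treats Henselian rings of finite representation type. Both require $k$ to be uncountable.

The paper is arranged as follows. Sections 2 and 3 contain the entire proof of Theorem \ref{main}. The remaining sections are independent of them. Section 4 deals with Betti numbers and linkage, Section 5 with Theorems \ref{app-1} and \ref{app-2}, and Section 6 with Theorem \ref{app-3}.

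\section{The function $e^T_A$ on modules}

For this section it is enough that $(A,\m)$ be Cohen-Macaulay of dimension $d\geq 1$.

\begin{s}\label{HS}
We need only the following textbook facts; see \cite[\S\S 13--14]{Mat}. For an $A$-module $N$ and $n\gg 0$, the length $\ell(N/\m^{n+1}N)$ is a polynomial in $n$ of degree $\dim N\leq d$. Write its coefficient of $n^d$ as $e(N)/d!$. Then $e(-)$ is non-negative and additive on short exact sequences, and $e(N)>0$ when $\dim N=d$. Taking first differences gives
\[
\lim_{n\rt\infty}\frac{(d-1)!}{n^{d-1}}\,\ell(\m^nN/\m^{n+1}N)=e(N).
\]
\end{s}

\begin{theorem}\label{modules}
The limit $e^T_A(M)$ exists and is an integer for every $A$-module $M$. Moreover:
\begin{enumerate}[\rm (1)]
\item $e^T_A(M)=0$ if $M$ is free, and $e^T_A(M)>0$ otherwise.
\item $e^T_A(M_1\oplus M_2)=e^T_A(M_1)+e^T_A(M_2)$.
\item If $0\rt M_1\rt M_2\rt M_3\rt 0$ is exact, then $e^T_A(M_2)\leq e^T_A(M_1)+e^T_A(M_3)$.
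\end{enumerate}
\end{theorem}

\begin{proof}
Put $T_n(-)=\Tor^A_1(-,A/\m^{n+1})$. Choose an exact sequence $0\rt N\rt F\rt M\rt 0$ with $F$ free and $N\subseteq\m F$, so that $N=\Om(M)$. It induces an exact sequence
\[
0\rt T_n(M)\rt N/\m^{n+1}N\xrightarrow{\ \alpha_n\ }F/\m^{n+1}F\rt M/\m^{n+1}M\rt 0 .
\]
Hence, for $n\gg 0$, the length $\ell(T_n(M))$ is a polynomial in $n$ of degree at most $d$. Its coefficient of $n^d$ is $(e(N)-e(F)+e(M))/d!=0$. So the limit exists and equals the $(d-1)$-st difference of this integer-valued polynomial, which is an integer.

(1) Since $N\subseteq\m F$, we have $\m^nN\subseteq\m^{n+1}F$. Thus
\[
\m^nN/\m^{n+1}N\subseteq\ker\alpha_n\cong T_n(M),
\]
and \ref{HS} gives $e^T_A(M)\geq e(N)$. If $M$ is not free, then $N$ is a non-zero submodule of $F$, so it shares an associated prime with $A$. As $A$ is Cohen-Macaulay, $\dim N=d$ and $e(N)>0$. If $M$ is free, then $T_n(M)=0$ for all $n$.

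(2) The functor $T_n$ is additive.

(3) The sequence $T_n(M_1)\rt T_n(M_2)\rt T_n(M_3)$ is exact. Take lengths and pass to the limit.
\end{proof}

\section{The function $e^T_A$ on $\CMS(A)$}

Now let $A$ be Gorenstein of dimension $d\geq 1$.

\begin{s}\label{cone}
Let $f\colon M\rt N$ be a map of MCM modules, and take an exact sequence $0\rt M\xrightarrow{i}Q\rt\Om^{-1}M\rt 0$ with $Q$ free. The cone $C(f)$ is the pushout of $f$ and $i$, so there is an exact sequence
\[
0\rt M\rt N\oplus Q\rt C(f)\rt 0 .
\]
By definition, the exact triangles of $\CMS(A)$ are those isomorphic to some triangle $M\xrightarrow{f}N\rt C(f)\rt\Om^{-1}M$.
\end{s}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{modules}(1) and (2), adding a free summand does not change $e^T_A$. So $e^T_A$ is a well-defined map $\ICMS(A)\rt\ZZ$ satisfying conditions (1)--(3). Theorem \ref{modules}(3), applied to the last short exact sequence in \ref{cone}, gives
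\[
e^T_A(N)=e^T_A(N\oplus Q)\leq e^T_A(M)+e^T_A(C(f)).
\]
This proves (4)(a) for every exact triangle. Conditions (4)(b) and (4)(c) are (4)(a) for the triangle rotated once and twice.
\end{proof}

\section{Preliminaries on Betti numbers and liaison of modules}

From here on $(A,\m,k)$ is a Gorenstein local ring of dimension $d$, and Betti numbers are always taken over $A$.

\begin{s}\label{betti}
If $0\rt U\rt V\rt W\rt 0$ is exact, the long exact sequence of $\Tor^A(-,k)$ gives
\begin{align}
\beta_i(V)&\leq\beta_i(U)+\beta_i(W),\label{b1}\\
\beta_i(U)&\leq\beta_{i+1}(W)+\beta_i(V).\label{b2}
\end{align}
By \eqref{b1} and induction on length,
\begin{equation}\label{b3}
\beta_i(V)\leq\ell(V)\beta_i(k)\quad\text{if }\ell(V)<\infty .
\end{equation}
If $x\in\m$ is $V$-regular, then $\Tor^A_i(V,k)$ embeds in $\Tor^A_i(V/xV,k)$, because $x$ acts as zero on $\Tor^A_i(V,k)$. Consequently
\begin{equation}\label{b4}
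\beta_i(V)\leq\beta_i(V/\bx V)\quad\text{for every $V$-regular sequence $\bx$ in $\m$.}
\end{equation}
\end{s}

\begin{s}\label{link-def}
We use the conventions of \cite{Pu} and \cite{MS}. A \emph{Gorenstein ideal} is a perfect ideal $\q$ for which $B=A/\q$ is a Gorenstein ring. Two ideals $I,J\supseteq\q$ are \emph{linked} by $\q$ if $I=(\q:J)$ and $J=(\q:I)$.

For a $B$-module $N$ with minimal presentation $G_1\xrightarrow{\phi}G_0\rt N\rt 0$, let $\Tr_BN$ be the cokernel of $\phi^*=\Hom_B(\phi,B)$. Two $A$-modules $M,N$ are \emph{linked} by $\q$, written $M\sim_\q N$, if both are killed by $\q$ and
\[
M\cong\Om_B\Tr_BN,\qquad N\cong\Om_B\Tr_BM .
\]
Ideals or modules are in the same \emph{even liaison class} when a chain of an even number of links joins them.
\end{s}

The next statement is a numerical form of the invariance of MCM approximations under even linkage, due to Yoshino and Isogawa \cite[Corollary 1.6]{YI} and to Martsinkovsky and Strooker \cite[Theorem 13]{MS}. See \cite{BG} for recent work on the growth of resolutions under linkage. We prove what we need directly.

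\begin{proposition}\label{invariant}
For $i\geq d+2$, the number $\beta_i$ is constant on each even liaison class of modules.
\end{proposition}

\begin{proof}
It suffices to show that if $M\sim_\q N$, then $\beta_i(M)$ is determined by $N$ alone. If $N=0$ then $M=0$, so assume $N\neq 0$, and put $B=A/\q$. As $N$ is a non-zero submodule of a free module over the Cohen-Macaulay ring $B$, we have $\dim N=\dim B$. Thus $g=\operatorname{grade}\q=d-\dim N$ depends only on $N$.

Take an $A$-regular sequence $\by$ of length $g$ in $\q$, and put $C=A/(\by)$. The module $\Hom_C(B,C)$ is a canonical module of the Gorenstein ring $B$, so it is isomorphic to $B$ \cite[3.3.7]{BH}. Therefore
\[
\Ext^g_A(N,A)\cong\Hom_C(N,C)\cong\Hom_B(N,\Hom_C(B,C))\cong\Hom_B(N,B).
\]
In the notation of \ref{link-def}, the entries of $\phi^*$ are non-units, so $M\cong\Om_B\Tr_BN=\image\phi^*$. We obtain an exact sequence
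\[
0\rt\Ext^g_A(N,A)\rt G_0^*\rt M\rt 0 .
\]
Since $G_0^*$ is $B$-free and $\q$ is perfect, $\projdim_AG_0^*\leq d$. Hence $\beta_i(M)=\beta_{i-1}(\Ext^g_A(N,A))$ for $i\geq d+2$.
\end{proof}

\section{Proof of Theorems \ref{app-1} and \ref{app-2}}

As in \cite{Pu}, we compare consecutive quotients of an adic filtration. One statement covers both theorems.

\begin{proposition}\label{growth}
Let $I$ be an ideal and let $M,W$ be $A$-modules with $I^nM/I^{n+1}M\cong W^{h_n}$ for all $n\geq 1$, where the sequence $(h_n)$ is unbounded. If the modules $M/I^nM$ lie in finitely many even liaison classes, then $\beta_{d+2}(W)=0$.
\end{proposition}

\begin{proof}
Apply \eqref{b2} to $0\rt W^{h_n}\rt M/I^{n+1}M\rt M/I^nM\rt 0$. This gives
\[
h_n\,\beta_{d+2}(W)\leq\beta_{d+3}(M/I^nM)+\beta_{d+2}(M/I^{n+1}M).
\]
By Proposition \ref{invariant}, the right side is bounded independently of $n$.
\end{proof}

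\begin{proof}[Proof of Theorem \ref{app-1}]
Take $I=\m$ and $W=k$. Then $h_n=\ell(\m^nM/\m^{n+1}M)$ is eventually a polynomial of degree $\dim M-1\geq 1$. By Proposition \ref{growth}, $\beta_{d+2}(k)=0$. So $\projdim k<\infty$ and $A$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app-2}]
We may assume $M\neq 0$. The given regular sequence is also $M$-regular, since $M$ is MCM. By \cite[1.1.8]{BH} we may take $W=M/IM$ and $h_n=\binom{n+r-1}{r-1}$, which is unbounded because $r\geq 2$. Proposition \ref{growth} and \eqref{b4} give $\beta_{d+2}(M)\leq\beta_{d+2}(M/IM)=0$. So $\projdim M<\infty$, and $M$ is free by the Auslander-Buchsbaum formula.
\end{proof}

\section{Proof of Theorem \ref{app-3}}

We keep the plan of \cite{Pu}: bound the non-free part of an MCM approximation, then apply a theorem of Herzog and K\"uhl. The bound in \cite{Pu} needs one sequence that is superficial for countably many modules at once, and this is where uncountability enters. Inequalities \eqref{b3} and \eqref{b4} let us choose the sequence separately for each ideal.

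\begin{s}\label{bourbaki}
Let $I$ be a codimension two ideal with $A/I$ Cohen-Macaulay. By \cite{AB} there is an exact sequence
\[
0\rt Y\rt X_I\rt I\rt 0
\]
with $X_I$ MCM and $\projdim Y<\infty$. The depth lemma gives $\depth I\geq d-1$ and then $\depth Y\geq d$, so $Y$ is free. Such a sequence is called a \emph{Bourbaki sequence}.

We use the following part of \cite[Theorem 2.1]{HK}. \emph{Let $A$ be a normal Gorenstein local domain with infinite residue field, and let $I,J$ be codimension two Cohen-Macaulay ideals. If the middle terms $X_I$ and $X_J$ of Bourbaki sequences for $I$ and $J$ are stably isomorphic, then $I$ and $J$ are evenly linked by complete intersections.}
\end{s}

\begin{proof}[Proof of Theorem \ref{app-3}]
A Cohen-Macaulay local ring with finitely many indecomposable MCM modules is regular on the punctured spectrum \cite[Corollary 2]{HL}. As $d\geq 2$, Serre's criterion shows that $A$ is a normal domain. So \ref{bourbaki} applies.

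Let $I\in\mathcal{C}_m$ and put $R=A/I$. Since $k$ is infinite, there are elements $\bx=x_1,\ldots,x_{d-2}$ of $\m$ whose images generate a reduction of the maximal ideal of $R$. (For $d=2$ the sequence is empty.) Since $R$ is Cohen-Macaulay, $\bx$ is $R$-regular and $\ell(R/\bx R)$ is the multiplicity of $R$; see \cite[Theorems 14.13, 14.14 and 17.11]{Mat}. Using \eqref{b1} on the Bourbaki sequence, then \eqref{b4} and \eqref{b3}, we get
\[
\beta_1(X_I)\leq\beta_1(I)=\beta_2(R)\leq\beta_2(R/\bx R)\leq m\beta_2(k).
\]

Let $M_1,\ldots,M_t$ be the non-free indecomposable MCM modules, and choose a decomposition $X_I\cong A^{l}\oplus M_1^{a_1}\oplus\cdots\oplus M_t^{a_t}$. Each $\beta_1(M_j)$ is at least $1$, so $a_1+\cdots+a_t\leq m\beta_2(k)$. There are $\binom{t+m\beta_2(k)}{t}$ tuples of non-negative integers satisfying this inequality. By \ref{bourbaki}, two ideals with the same tuple are evenly linked.
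\end{proof}

\end{document}
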